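\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\title[Greatest common divisor of bracket expressions]
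{A local--global principle for the greatest common divisor of bracket expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider integer sequences built from real constants and real powers of $n$ by addition, multiplication and arbitrarily nested integer parts. For any finite collection of them, we prove that the set of $n$ at which their values are coprime has a natural density, equal to the limit of the local densities. No Diophantine, growth or independence condition is imposed. The result covers all generalized polynomials and rests on a geometric sieve for lattice points near curves in nilpotent Lie groups. We also show that the principle fails once a logarithm is admitted, which answers a question of Bergelson and Richter in the negative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Write $\fl t$ for the integer part of $t$, and $\delta$ and $\overline\delta$ for natural and upper density. In 1953, Watson~\cite{Wat} proved that
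$$
\delta(\{n\in\N:\gcd(n,\fl{\alpha n})=1\})=6/\pi^2
$$
for every irrational $\alpha$. Erd\H os and Lorentz~\cite{EL} suggested that the same should be true of $\gcd(n,g(n))$ whenever $g$ does not retain the arithmetic of $n$, and they confirmed this for a class of slowly growing functions. Delmer and Deshouillers~\cite{DD} treated $g(n)=\fl{n^c}$. Bergelson and Richter~\cite{BR} treated integer parts of Hardy field functions that grow strictly between consecutive powers of $n$.

Bergelson and Richter asked for the analogous result on
$$
\gcd(n,\fl{\alpha_1n},\ldots,\fl{\alpha_kn^k}).
$$
Banks and Shparlinski~\cite{BS} obtained it, with error terms, under Diophantine conditions on the $\alpha_j$, and Champagne~\cite{Cham} obtained the density for all irrational $\alpha_j$. In both papers the pair $n,\fl{\alpha_1n}$ is what controls the large common divisors. Champagne asked what happens for $\gcd(n,\fl{\alpha n^k})$, and Chatterjee~\cite{Chat} has settled the case $k=2$. Removing the entry $n$ is a further problem raised in~\cite{BR}; see Suzuki~\cite{Suz} for a discussion. Its difficulty is that the common divisors may then be far larger than $n$, beyond the reach of exponential sums.

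These problems are instances of the following one.

\begin{question}\label{q}
Suppose that several integer sequences are given by formulas involving integer parts. Does the probability that they are coprime exist, and is it determined by congruences?
\end{question}

For polynomials with integer coefficients the answer is yes, by the geometric sieve of Ekedahl~\cite{Eke} and Poonen~\cite{Poo}. We show that it is also yes for a class of formulas that includes all generalized polynomials.

\subsection{Bracket expressions and towers}
The \emph{bracket expressions} on $\N$ form the smallest class of real functions that contains the constants and the function $n$, and is closed under
\begin{itemize}
\item sums, products and $f\mapsto\fl f$;
\item $f\mapsto f^c$ for $c\in\R$, whenever $f>0$ and $f(n)\sim\kappa n^a$ for some $\kappa>0$, $a\in\R$.
\end{itemize}
The generalized polynomials of~\cite{BL} are those obtained from the first rule alone. Other examples are $\fl{\fl{n^\pi}^\pi}$ and the remainder of $n^3$ on division by $\fl{n^{\sqrt2}}$.

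The same definition applies to functions of a real variable $t\ge1$, for which we define densities using Lebesgue measure. If $u$ is a bracket expression on $\N$, then $u(\fl t)$ is one on $[1,\infty)$. ``Almost everywhere'' means outside a set of density zero.

A \emph{power sum} is a finite sum $\sum a_ct^c$ with real coefficients and real exponents. A \emph{tower} is a tuple $x=(x_1,\ldots,x_m)$ of functions
$$
x_j(t)=\fl{\phi_j(t,x_1(t),\ldots,x_{j-1}(t))},
$$
where $\phi_j(t,X_1,\ldots,X_{j-1})$ is a polynomial in the $X_i$ whose coefficients are power sums. Let $\theta(t)\in[0,1)^m$ be the vector of fractional parts $\theta_j=\phi_j-x_j$. The tower is \emph{free} if $x_j-P(x_1,\ldots,x_{j-1})$ is unbounded for every $j$ and every $P\in\Q[X_1,\ldots,X_{j-1}]$. A \emph{cell} is a set
\begin{equation}\label{eq:cell}
\{t:\ x(t)\equiv a\bmod q,\ \theta(t)\in U\},
\end{equation}
with $q\in\N$, $a\in\Z^m$ and $U\subset[0,1)^m$ semialgebraic.

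Polynomials are \emph{coprime} over a field if they are not all zero and have no nonconstant common factor.

\subsection{Statement of results}
Our main theorem answers Question~\ref{q} for all bracket expressions.

\begin{theorem}\label{thm:main}
Let $u_1,\ldots,u_k$ be integer-valued bracket expressions. For every $z$, the set of $n$ such that no prime $p\le z$ divides all of $u_1(n),\ldots,u_k(n)$ has a density $\delta_z$, and
$$
\delta(\{n:\gcd(u_1(n),\ldots,u_k(n))=1\})=\lim_{z\to\infty}\delta_z .
$$
\end{theorem}

If $k\ge2$ and $(u_1,\ldots,u_k)$ is uniformly distributed modulo every integer, the density is therefore $1/\zeta(k)$. This confirms the expectation of Erd\H os and Lorentz throughout the class. The case without nesting reads as follows.

\begin{corollary}\label{cor:main}
Let $f_1,\ldots,f_k$ be power sums, no nontrivial integer combination of which differs from an element of $\Q[t]$ by a bounded function. Then $n,\fl{f_1(n)},\ldots,\fl{f_k(n)}$ are coprime with density $1/\zeta(k+1)$. If $k\ge2$, then $\fl{f_1(n)},\ldots,\fl{f_k(n)}$ are coprime with density $1/\zeta(k)$.
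\end{corollary}

In particular, Champagne's question has an affirmative answer for every $k$. Nesting can produce other constants. For instance,
\begin{equation}\label{eq:ex1}
\delta\bigl(\{n:\gcd(n,\fl{2\sqrt2\,n\fl{\sqrt2\,n}})=1\}\bigr)=\frac34\prod_{p>2}\Bigl(1-\frac2{p^2}\Bigr),
\end{equation}
whereas for algebraically independent $\alpha,\beta$ we have
\begin{equation}\label{eq:ex2}
\delta\bigl(\{n:\gcd(\fl{\alpha n\fl{\beta n}},\fl{\beta n\fl{\alpha n}})=1\}\bigr)=6/\pi^2 .
\end{equation}

Theorem~\ref{thm:main} is deduced from two more precise results. The first says that the entries of a free tower behave like independent integer variables, even with respect to very large primes.

\begin{theorem}\label{thm:tower}
Let $x$ be a free tower.
\begin{enumerate}
\item[(i)] The cell~\eqref{eq:cell} has density $q^{-m}\vol U$.
\item[(ii)] If $F_1,\ldots,F_k\in\Z[X_1,\ldots,X_m]$ are coprime over $\Q$, then for $z\ge1$,
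$$
\overline\delta(\{t:\text{some prime $p>z$ divides every }F_j(x(t))\})\ll 1/z .
$$
\end{enumerate}
\end{theorem}

The second says that free towers account for all bracket expressions.

\begin{theorem}\label{thm:structure}
Let $u_1,\ldots,u_k$ be integer-valued bracket expressions on $[1,\infty)$. There are a free tower $x$ and a partition of $[1,\infty)$ into finitely many cells such that, on each cell, $u_j=F_j(x)$ almost everywhere for some $F_1,\ldots,F_k\in\Q[X_1,\ldots,X_m]$.
\end{theorem}

Our last result shows that logarithms cannot be added to the class.

\begin{theorem}\label{thm:log}
There is an irrational $\alpha>0$ such that the set of $n$ with
$\gcd(n,\fl{\alpha n+\log n})=1$ has lower density zero.
\end{theorem}

By~\cite{Bos}, the pair $(n,\fl{\alpha n+\log n})$ is uniformly distributed modulo every integer, so the local prediction is $6/\pi^2$. Bergelson and Richter asked whether, in their theorem, growth strictly between consecutive powers can be replaced by polynomial growth together with the condition that $|f(t)-P(t)|/\log t\to\infty$ for all $P\in\Q[t]$. (This is condition (B$'$) of~\cite{BR}; see also~\cite[\S1]{Chat}.) The function $\alpha t+\log t$ satisfies all these hypotheses, so the answer is no.

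\begin{remark}
In contrast to~\cite{BS,Chat}, we give no error term in Theorem~\ref{thm:main}.

Several ingredients have antecedents. The link between generalized polynomials and nilmanifolds is due to Bergelson and Leibman~\cite{BL}. Theorems~\ref{thm:tower}(i) and~\ref{thm:structure} are counterparts of Leibman's canonical form for bounded generalized polynomials~\cite{Lei}. Lemma~\ref{lem:equi} and the factorization in \S\ref{sec:chain} are modelled on Green and Tao~\cite{GT}; for qualitative results along Hardy fields, see~\cite{Ric}. Our proof of Lemma~\ref{lem:equi} combines Shah's approximation of curves by one-parameter subgroups~\cite{Shah} with the Mautner phenomenon (cf.~\cite{HM}). The main novelty is Theorem~\ref{thm:tower}(ii).
\end{remark}

\section{Preliminaries}

The \emph{height} of a polynomial is the largest absolute value of its coefficients, and $\e(s)=\exp(2\pi is)$. The letter $\eta$ denotes a positive constant, not always the same, and $M\ge2$ is a parameter. Implied constants may depend on the ambient group, on the exponents occurring in curves, on the weight $\psi$ below, and on degrees and numbers of variables. They never depend on $M$, $N$, $q$ or the subgroups considered.

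\subsection{Nilpotent groups}\label{sec:groups}
A \emph{group} will mean $G=\R^d$ with a nilpotent Lie bracket, such that the Campbell--Hausdorff product $x*y$ is a polynomial map with integer coefficients. Every nilpotent Lie algebra with rational structure constants takes this form after its basis is multiplied by a suitable integer. The identity is $0$, we have $x^{-1}=-x$, and the one-parameter subgroups are $s\mapsto sy$. Put $\Gamma=\Z^d$. Then $q\Gamma$ is cocompact in $G$ and normal in $\Gamma$, and its cosets in $\Gamma$ are the residue classes modulo $q$. See~\cite{CG} for background.

A \emph{subgroup} $H$ will mean a subalgebra spanned by integer vectors. It has \emph{height at most $M$} if these can be chosen of length at most $M$. In that case $\Gamma_H=H\cap\Gamma$ has a basis that extends to a basis of $\Gamma$ consisting of vectors of length $M^{O(1)}$. By Cramer's rule, sums, intersections, brackets, orthogonal complements and relative centralizers of subspaces of height at most $M$ have height $M^{O(1)}$. In such a basis, $H$ is again a group in our sense, and so is $G/H$ if $H$ is an ideal.

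We use two elementary estimates. First,
\begin{equation}\label{eq:lip}
|x^{-1}*y|\ll(1+|x|+|y|)^{O(1)}|x-y| .
\end{equation}
Second, let $S\ge1$ and $|y|\ll1$. Suppose that a path $g$ starts at $0$ and that its left logarithmic derivative is $y+O(\lambda)$ on $[0,S]$. Then, if $\lambda$ is smaller than a suitable negative power of $2S$,
\begin{equation}\label{eq:ode}
g(s)=(sy)*O(S^{O(1)}\lambda)\qquad(0\le s\le S).
\end{equation}
Indeed, $g(s)*(-sy)$ has logarithmic derivative $\Ad(sy)O(\lambda)$.

\subsection{Curves}
A \emph{curve} is a map $h(t)=\sum_{c\in\mathscr C}t^cv_c$, where $\mathscr C\subset\R$ is finite and $v_c\in G$. Polynomial images of curves are curves, and so is the left logarithmic derivative
$$
\sum_{j\ge0}\frac{(-\ad h)^jh'}{(j+1)!}.
$$
If a curve $Y$ has $\sup_{[1,2]}|Y|=\Lambda>0$, then its coefficients are $O(\Lambda)$ and
\begin{equation}\label{eq:sublevel}
\operatorname{meas}\{t\in[1,2]:|Y(t)|\le\lambda\Lambda\}\ll\lambda^\eta .
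\end{equation}
To see this, note that the Wronskian of the powers $t^c$ never vanishes. Hence at every point some derivative of bounded order is $\gg\Lambda$, and the usual sublevel estimate applies.

For a subgroup $H$, let $H^*$ be the set of nonzero $w\in\Gamma_H$ orthogonal to $[H,H]$. The maps $\langle w,\cdot\rangle$ with $w\in H^*$ are, up to scalars, the nonzero rational homomorphisms $H\to\R$. A curve $h$ in $H$ is \emph{free in $H$} if $\langle w,h(t)\rangle$ is unbounded for every $w\in H^*$. Put
$$
L_N(H,h)=\min_{w\in H^*}\max\Bigl\{|w|,\ \max_{c\ne0}N^c|\langle w,v_c\rangle|\Bigr\},
$$
with $L_N=\infty$ if $H=0$. If $h$ is free in $H$, then $L_N(H,h)\to\infty$.

\subsection{Equidistribution of curves}
Call $f:H\to\C$ \emph{$M$-regular} if $|f|\le1$, if $f$ is left invariant under $q\Gamma_H$ for some $q\le M$, and if
$$
|f(x*y)-f(x)|\le M|y|\qquad(x,y\in H).
$$
The mean $\int f$ and the $L^2$ norm refer to the invariant probability measure on $q\Gamma_H\backslash H$. Put
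$$
R_gf(x)=f(x*g),\qquad P_{y,S}f=\frac1S\int_0^SR_{sy}f\,ds .
$$

\begin{lemma}\label{lem:decay}
Let $K$ be an ideal of $H$, both being subgroups of height at most $M$. Suppose that the preimage of the centre of $H/K$ is $Z=K\oplus\R z$, where $z\perp K$ and $0<|z|\le M$. Let $f$ be $M$-regular and constant on cosets of $K$, with $R_{sz}f=\e(s)f$. Then, for every unit vector $y\in H\cap K^\perp$ and every $S\ge1$,
$$
\|P_{y,S}f\|_2\ll M^{O(1)}S^{-\eta}.
$$
\end{lemma}

\begin{proof}
Let $Z=Z_1\subset Z_2\subset\cdots$ be the preimages of the upper central series of $H/K$. We induct on the least $i$ with $y\in Z_i$. We may assume that $S$ exceeds a large fixed power of $M$. Let $\tau$ be the distance from $y$ to $Z$.

Suppose that $\tau\le S^{-1/2}$, as is the case if $i=1$. The projection of $y$ to $Z$ is a multiple of $z$ of length at least $1/2$. Hence there is $s_0\in(0,M]$ with $s_0y=\pm z/2+O(M\tau)$. By~\eqref{eq:lip}, $R_{s_0y}f=-f+O(M^{O(1)}\tau)$. Since $P_{y,S}R_{s_0y}f=P_{y,S}f+O(s_0/S)$, the bound follows.

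Now let $\tau>S^{-1/2}$. Expanding $\|P_{y,S}f\|_2^2$, we see that it suffices to bound $\langle R_gf,f\rangle$ when $g$ is a multiple of $y$ with $|g|\ge S^{3/4}$. Such a $g$ is at distance at least $S^{1/4}$ from $Z$.

Identify $H/K$ with $H\cap K^\perp$. The linear map $g\mapsto\ad g|_{H/K}$ has kernel $Z$ and is defined by rational data of height $M^{O(1)}$, so $\|\ad g\|\ge S^{1/5}$. Also, $\ad g$ is a fixed polynomial without constant term in $\Ad g-1$. Therefore $\Theta=\|\Ad g-1\|\gg S^\eta$ on $H/K$. Choose a unit vector $v$ with
$$
\Ad(g)v\equiv v+\Theta y'\bmod K,\qquad y'\in Z_{i-1}\cap K^\perp,\quad|y'|=1 .
$$
For $T\ge1$ and $0\le s\le T$ we have
\begin{align*}
\langle R_gf,f\rangle
&=\langle R_gR_{sv/\Theta}f,f\rangle+O(MT/\Theta)\\
&=\langle R_gf,R_{-sy'-sv/\Theta}f\rangle+O(MT/\Theta)\\
&=\langle R_gf,R_{-sy'}f\rangle+O(MT^{O(1)}/\Theta).
\end{align*}
Averaging over $s$ gives
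$$
|\langle R_gf,f\rangle|\le\|P_{-y',T}f\|_2+O(MT^{O(1)}/\Theta).
$$
Take $T$ to be a small power of $S$ and use the inductive hypothesis.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $H$ have height at most $M$, let $h$ be a curve in $H$ with exponents in $\mathscr C$, and put $L=L_N(H,h)$. For every $M$-regular $f$ and every interval $\mathcal I\subset[N,2N]$,
$$
\frac1N\int_{\mathcal I}\Bigl(f(h(t))-\int f\Bigr)dt\ll M^{O(1)}L^{-\eta}.
$$
The constants depend only on $G$ and $\mathscr C$.
\end{lemma}

\begin{proof}
By rescaling, take $N=1$. We prove the bound for functions that are constant on the cosets of a rational ideal $K\subset H$ of height at most $M$, by induction on $\dim H/K$. The case $K=H$ is trivial, and $K=0$ is the lemma. We may assume that $L$ exceeds a large fixed power of $M$.

Let $Z$ be the preimage of the centre of $H/K$. Choose a basis $z_1,\ldots,z_r\in q\Gamma_H$ of $Z\cap K^\perp$ with lengths $M^{O(1)}$. The function $s\mapsto f(x*\sum s_jz_j)$ is $\Z^r$-periodic with Lipschitz constant $M^{O(1)}$. Its Fourier coefficients $f_\xi(x)$ are $M$-regular and constant on cosets of $K$, and its Fej\'er mean of order $J$ approximates it within $M^{O(1)}J^{-1/2}$. Taking $J$ to be a small power of $L$, we see that it suffices to prove the bound for each $f_\xi$ with $|\xi|\ll J$, with $MJ$ in place of $M$.

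Now $f_\xi$ is constant on cosets of the ideal
$$
K+\Bigl\{\sum s_jz_j:\ \xi\cdot s=0\Bigr\},
$$
which has height $(MJ)^{O(1)}$. If this ideal is larger than $K$, we use the inductive hypothesis. Otherwise $r=1$ and $\xi\ne0$. After enlarging $M$ and renaming, we may therefore assume that $f$ is as in Lemma~\ref{lem:decay}. In particular, $\int f=0$.

Let $Y$ be the projection to $K^\perp$ of the logarithmic derivative of $h$, and let $\Lambda=\sup_{[1,2]}|Y|$. There is $w\in H^*\cap K^\perp$ of length $M^{O(1)}$. Since $\langle w,Y\rangle=\langle w,h'\rangle$, the definition of $L$ gives $\Lambda\gg L/|w|\ge L^{1/2}$.

Let $\ell=S^{-C}$, where $C$ is a large constant and $S$ is a power of $L$ small enough that $S^3/\ell\le L^{1/2}$. Cut $\mathcal I$ into $O(1/\ell)$ intervals $\mathcal I'$ of length at most $\ell$, and pick $t_0$ in each. We have $|Y'|\ll\Lambda$ on $[1,3]$. Hence, by~\eqref{eq:sublevel}, the intervals with $|Y(t_0)|<\Lambda/S$ have total length $O(S^{-\eta})$.

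For any other interval, put $\lambda=1/|Y(t_0)|$ and $y=\lambda Y(t_0)$. For $t\in\mathcal I'$ and $0\le s\le S$ we have $\lambda s\ll\ell/S$ and $\lambda Y(t+\lambda s)=y+O(S\ell)$. Thus~\eqref{eq:ode}, applied modulo $K$, gives
$$
f(h(t+\lambda s))=f(h(t)*sy)+O(M/S).
$$
Integrating over $t$ and averaging over $s$, we get
$$
\Bigl|\int_{\mathcal I'}f(h(t))\,dt\Bigr|\le\int_{\mathcal I'}|P_{y,S}f|(h(t))\,dt+O(\ell M/S).
$$
The function $|P_{y,S}f|$ is $MS^{O(1)}$-regular and constant on cosets of $Z$. By induction, the last integral is at most $\ell\|P_{y,S}f\|_2+O((MS)^{O(1)}L^{-\eta})$. Lemma~\ref{lem:decay} now bounds the total by
$$
M^{O(1)}\bigl(S^{-\eta}+S^{O(1)}L^{-\eta}\bigr),
$$
which suffices when $S$ is a small enough power of $L$.
\end{proof}

\subsection{Lattice points near a curve}
Fix a smooth, compactly supported function $\psi\ge0$ on $G$. For a curve $h$ and a set $\cA\subset\Gamma$, put
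$$
W_\cA(x)=\sum_{\gamma\in\cA}\psi(x^{-1}*\gamma),\qquad
\mu_N(\cA)=\frac1N\int_N^{2N}W_\cA(h(t))\,dt .
$$
A left translate of a fixed compact set contains $O(1)$ points of $\Gamma$. Hence, uniformly in $\cA$,
\begin{equation}\label{eq:W}
W_\cA(x)\ll1,\qquad W_\cA(x*y)-W_\cA(x)\ll|y| .
\end{equation}

\begin{lemma}\label{lem:cosets}
Suppose that $h=h_1*b$, where $h_1$ is a curve in a subgroup $H$ of height at most $M$, and $b$ is a curve with $|b|\le M$ on $[N,2N]$. Put $L=L_N(H,h_1)$. Then, for $a\in\Gamma_H$, $\beta\in\Gamma$ and $q\ge1$,
$$
\mu_N((a+q\Gamma_H)*\beta)=q^{-\dim H}\mu_N(\Gamma_H*\beta)+O((Mq)^{O(1)}L^{-\eta}).
$$
\end{lemma}

\begin{proof}
Cut $[N,2N]$ into $J$ equal intervals. On each of them $b(t)=b_0*O(M^{O(1)}/J)$ for some $|b_0|\le M$. By~\eqref{eq:W}, the functions
$$
f_a(x)=W_{(a+q\Gamma_H)*\beta}(x*b_0)\qquad(x\in H)
$$
are $(Mq)^{O(1)}$-regular up to a constant factor. They all have the same mean, because $f_a(x)=f_0(a^{-1}*x)$. By Lemma~\ref{lem:equi}, the measures of any two classes therefore differ by $(Mq)^{O(1)}(J^{-1}+JL^{-\eta})$. Take $J\asymp L^{\eta/2}$.
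\end{proof}

\begin{corollary}\label{cor:hyper}
If $h$ is free in $G$, then $\mu_N(\{R=0\})\to0$, uniformly over nonzero polynomials $R$ of bounded degree.
\end{corollary}

\begin{proof}
We may take $R$ to have relatively prime integer coefficients. Its zeros then lie in $O(p^{d-1})$ classes modulo any prime $p$. Lemma~\ref{lem:cosets} with $H=G$ bounds the upper limit by $O(1/p)$, and $p$ is arbitrary.
\end{proof}

\subsection{Coprime polynomials}
We use the standard fact that coprime polynomials of bounded degree in $r$ variables over $\F_p$ have $O(p^{r-2})$ common zeros (cf.~\cite{LW}).

\begin{lemma}\label{lem:fibre}
Let $F_1,\ldots,F_D\in\Z[u,v]$ be coprime over $\Q$, of degree at most $D$ and height at most $M$. Here $u$ is a nonempty tuple of variables and $v$ is a possibly empty one. There is a nonzero $R\in\Z[v]$ of degree $O(1)$ and height $M^{O(1)}$ such that, over any field, the $F_j(u,v_0)$ are coprime whenever $R(v_0)\ne0$.
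\end{lemma}

\begin{proof}
Say $F_1\ne0$. For some positive integer $a\ll1$, the polynomial $F'=\sum a^jF_j$ is nonzero and coprime to $F_1$, since each irreducible factor of $F_1$ excludes at most $D$ values of $a$.

For each variable $u_l$, the ideal $(F_1,F')$ contains a nonzero $R_l$ not involving $u_l$: take $F_1$, $F'$, or their resultant in $u_l$. Regard $R_l$ as a polynomial in $u$, choose one of its nonzero coefficients, and let $R$ be the product of these over $l$. If $R(v_0)\ne0$, a common factor of the $F_j(u,v_0)$ divides every $R_l(u,v_0)\ne0$, so it is constant.
\end{proof}

The next lemma is our substitute for the resultant in Ekedahl's sieve. Its proof uses the Koszul complex, as in Cayley's formula for the resultant. The bounded-degree part of the ideal $(F,F')$ also appears in Levin's bounds for greatest common divisors~\cite{Lev}. Here and in \S\ref{sec:large} we put $\gcd(0,\ldots,0)=\infty$.

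\begin{lemma}\label{lem:koszul}
Given $r,D$ and $\eps>0$, there is $E$ with the following property. Let $\Sigma\subset\Z^r$ be a finite set lying on no hypersurface of degree at most $E$. Let $F_1,\ldots,F_D\in\Z[u_1,\ldots,u_r]$ be coprime over $\Q$, of degree at most $D$ and height at most $M$. Let $\mathfrak c$ be the greatest common divisor of all their coefficients. Then
$$
\min_{\kappa\in\Sigma}\gcd(F_1(\kappa),\ldots,F_D(\kappa))\ll_{\Sigma}\mathfrak c\,M^\eps .
$$
\end{lemma}

\begin{proof}
We may assume that $\mathfrak c=1$. With new variables $y_j,y_j'$, the polynomials $F=\sum y_jF_j$ and $F'=\sum y_j'F_j$ have no common factor over $\Z$ except $\pm1$. The set $\Sigma\times\{0,\ldots,E\}^{2D}$ lies on no hypersurface of degree at most $E$. So it suffices to treat two nonzero polynomials $F,F'$ of degree at most $D$ with no common factor over $\Z$. Let $B\ge1$ be the larger of their heights, and let $g$ be the minimum to be bounded.

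Let $V_j$ be the space of real polynomials of degree at most $j$, with the Euclidean norm on coefficients. Consider the map
$$
T:V_{E-D}^2\to\R^\Sigma,\qquad(A,A')\mapsto(AF+A'F')|_\Sigma .
$$
It has norm $O_\Sigma(B)$. Evaluation on $\Sigma$ is injective on $V_E$, so the rank $\varrho$ of $T$ satisfies $1\le\varrho\le\dim V_E$. For the same reason, the kernel consists of the pairs $(CF',-CF)$ with $\deg C\le E-D-\max(\deg F,\deg F')$. Its dimension $s$ is at least $\dim V_{E-2D}$.

By Gauss's lemma, such a pair has integer coefficients exactly when $C$ does. By compactness, its norm is $\gg_E B\|C\|$. Hence the integer points of the kernel form a lattice of covolume $\gg_E B^s$. The projection of the full integer lattice to the orthogonal complement of the kernel has the reciprocal covolume. It follows that the image under $T$ of the integer lattice has covolume $O_\Sigma(B^{\varrho-s})$.

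On the other hand, the $\kappa$-th coordinate of each vector in this image is a multiple of $\gcd(F(\kappa),F'(\kappa))$, and is zero if this is $\infty$. So every nonzero maximal minor of a basis is at least $g^\varrho$ in absolute value, and so is the covolume. Thus $g\ll_\Sigma B^{1-s/\varrho}$. Finally, $s/\varrho\ge\dim V_{E-2D}/\dim V_E$, which tends to $1$ as $E\to\infty$.
\end{proof}

\section{The geometric sieve along a curve}

\subsection{Statement and plan of the proof}
In this section $h$ is a fixed curve that is free in $G$. Implied constants may depend on $h$.

\begin{theorem}\label{thm:sieve}
If $F_1,\ldots,F_k\in\Z[X_1,\ldots,X_d]$ are coprime over $\Q$, then for $z\ge1$,
$$
\limsup_{N\to\infty}\mu_N(\{\gamma:\text{some prime $p>z$ divides every }F_j(\gamma)\})\ll1/z .
$$
\end{theorem}

The plan is as follows.
\begin{enumerate}
\item A set of positive measure contains a translate of a bounded configuration to which Lemma~\ref{lem:koszul} applies. By induction on $d$, this excludes common divisors that exceed a small power of the height of the polynomials, when that height is measured near the curve.
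\item If $h$ has Liouville coefficients, then on $[N,2N]$ it may stay close to a proper subgroup. We construct a chain of such subgroups, depending on $N$, and assign to each a range of primes.
\item In each range we use equidistribution on the cosets of the subgroup. Step (1) disposes of the cosets on which all the polynomials vanish modulo a prime.
\end{enumerate}

\subsection{Large divisors}\label{sec:large}

\begin{lemma}\label{lem:pattern}
Let $d\ge1$. There is a nonzero rational ideal $K$ of $G$ with the following property. For all $E$ and $\lambda>0$ there is a finite set $Q\subset\Gamma_K$ such that, for large $N$, every $\cA\subset\Gamma$ with $\mu_N(\cA)\ge\lambda$ contains a point $\gamma$ for which
$$
\{\kappa\in Q:\gamma*\kappa\in\cA\}
$$
lies on no hypersurface of $K$ of degree at most $E$.
\end{lemma}

\begin{proof}
Write the logarithmic derivative of $h$ as $t^a(y+o(1))$ with $y\ne0$. Since $\langle w,h\rangle$ is unbounded for $w\in G^*$, we have $a>-1$. Let $K$ be the smallest rational subspace containing $\Ad(G)y$. It is invariant under $\Ad(\Gamma)$, hence under $\Ad(G)$ by Zariski density, so it is an ideal. There are only countably many rational subspaces. Therefore, for Lebesgue almost all $b\in G$, the vector $\Ad(b)y$ lies in no proper rational subspace of $K$.

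Fix $S\ge1$. By~\eqref{eq:ode}, $h(t+st^{-a})=h(t)*(sy)*o(1)$ uniformly for $s\le2S$. The substitution $t\mapsto t+st^{-a}$ has derivative $1+o(1)$ and displacement $o(t)$. Hence, uniformly in $\cA$,
\begin{equation}\label{eq:shift}
\mu_N(\cA)=\frac1N\int_N^{2N}W^S_\cA(h(t))\,dt+o(1),\quad\text{where}\quad
W_\cA^S(x)=\frac1S\int_S^{2S}W_\cA(x*sy)\,ds .
\end{equation}

Call a set \emph{thin} if it has the form $\beta*\mathcal Z$, where $\beta\in\Gamma$ and $\mathcal Z\subset\Gamma_K$ lies on a hypersurface of $K$ of degree at most $E$. Let $\Xi_S(x)$ be the supremum of $W^S_{\mathcal T}(x)$ over thin sets $\mathcal T$. This function is left $\Gamma$-invariant and bounded independently of $S$. By~\eqref{eq:W}, it is $O_S(1)$-regular up to a constant factor.

The points of $\Gamma$ that contribute to $W_\Gamma^S(x)$ lie in $x*\Omega_S$, for a compact set $\Omega_S$. Since $y\in K$, they lie in $O(1)$ cosets of $\Gamma_K$, which can be chosen independently of $S$.

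We claim that $\Xi_S(x)\to0$ as $S\to\infty$, for Lebesgue almost all $x$. Fix a representative $\beta$ of each of these cosets. Changing the representative only multiplies the degree of a hypersurface by $O(1)$. Put $b=\beta^{-1}*x$. Then
$$
(x*sy)^{-1}*\beta*\kappa=b^{-1}*(s\Ad(b)y)^{-1}*\kappa .
$$
So $W^S_{\beta*\mathcal Z}(x)$ is the measure $\mu_S(\mathcal Z)$ formed with the group $K$, the curve $s\mapsto s\Ad(b)y$ and the weight $\kappa\mapsto\psi(b^{-1}*\kappa)$. For almost all $x$, this curve is free in $K$ for every $\beta$. Corollary~\ref{cor:hyper} proves the claim. By dominated convergence, $\int\Xi_S\to0$.

Let $Q=\Gamma_K\cap(\Omega_S^{-1}*\Omega_S)$, and suppose that $\cA$ contains no point $\gamma$ of the required kind. Then, for every $x$, the points of $\cA$ contributing to $W_\cA^S(x)$ are covered by $O(1)$ thin sets, one in each coset. Thus $W^S_\cA\ll\Xi_S$. By~\eqref{eq:shift} and Lemma~\ref{lem:equi},
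$$
\mu_N(\cA)\ll\int\Xi_S+o(1).
$$
This is less than $\lambda$ if $S$ is large and $N$ is large in terms of $S$.
\end{proof}

Call an ideal $I\subset\Z[X_1,\ldots,X_d]$ \emph{coprime} if its elements have no common factor other than $\pm1$. For $\gamma\in\Gamma$, put
$$
I^\gamma=\{F(\gamma*X):F\in I\},\qquad \fg_I(\gamma)=\gcd\{F(\gamma):F\in I\}.
$$

\begin{proposition}\label{prop:large}
Fix $D$ and $\eps>0$. For a coprime ideal $I$, let $\cB$ be the set of $\gamma\in\Gamma$ such that
\begin{itemize}
\item $I^\gamma$ is generated by at most $D$ polynomials of degree at most $D$ and height at most $M$;
\item $\fg_I(\gamma)>M^\eps$.
\end{itemize}
Then $\mu_N(\cB)\to0$ as $\min(M,N)\to\infty$, uniformly in $I$.
\end{proposition}

\begin{proof}
We induct on $d$, for all free curves, weights, $D$ and $\eps$. If $d=0$, then $I=\Z$ and $\cB$ is empty.

Let $d\ge1$ and take $K$ from Lemma~\ref{lem:pattern}. After a fixed unimodular change of coordinates, we have $X=(u,v)$ and $K=\{v=0\}$. This changes heights by a bounded factor, which is absorbed by decreasing $\eps$. Write $\gamma\mapsto\bar\gamma$ for the projection to $G/K$, whose coordinates are $v$. The projected curve is free. The projection of $\mu_N$ is dominated by the corresponding measure on $G/K$, for a suitable weight.

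Let $\bar I$ be the smallest ideal of $\Z[v]$ with $I\subset\bar I\,\Z[u,v]$. It is generated by the coefficients of any generators of $I$, regarded as polynomials in $u$, and it is coprime. Left translation by $\gamma$ is an automorphism of $\Z[u,v]$ that acts on $\Z[v]$ as left translation by $\bar\gamma$. Therefore
$$
\overline{I^\gamma}=\bar I^{\,\bar\gamma}.
$$
For $\gamma\in\cB$, this ideal has boundedly many generators of degree at most $D$ and height at most $M$. By induction, the $\gamma\in\cB$ with $\fg_{\bar I}(\bar\gamma)>M^{\eps/2}$ have measure $o(1)$.

If $\cB$ is nonempty, then $I$ has at most $D$ generators of bounded degree. Lemma~\ref{lem:fibre} supplies a polynomial $R(v)$ for them. By Corollary~\ref{cor:hyper}, the $\gamma$ with $R(\bar\gamma)=0$ have measure $o(1)$.

Let $\cA$ be what remains of $\cB$ after these two sets are removed. Take $\gamma\in\cA$, and let $F_j$ be generators of $I^\gamma$ as in the statement. Since $R(\bar\gamma)\ne0$ and $u\mapsto\gamma*(u,0)$ is an isomorphism onto the fibre $v=\bar\gamma$, the polynomials $F_j(u,0)$ are coprime over $\Q$. The greatest common divisor of their coefficients is $\fg_{\bar I}(\bar\gamma)\le M^{\eps/2}$.

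Suppose that $\mu_N(\cA)\ge\lambda$ for some fixed $\lambda>0$. Take $E$ from Lemma~\ref{lem:koszul} with exponent $\eps/4$, and take $\gamma$ from Lemma~\ref{lem:pattern}. The set $\Sigma=\{\kappa\in Q:\gamma*\kappa\in\cA\}$ is one of finitely many, so Lemma~\ref{lem:koszul} gives
$$
M^\eps<\min_{\kappa\in\Sigma}\fg_I(\gamma*\kappa)\ll_\lambda M^{3\eps/4}.
$$
This is impossible for large $M$.
\end{proof}

\subsection{A chain of subgroups}\label{sec:chain}
Fix a large $N$. We construct subgroups $G=H_0\supset\cdots\supset H_d=0$, maps $\rho_i:G\to H_i$ and numbers $M_i$. Write
$$
\pi_i(x)=\rho_i(x)^{-1}*x,\qquad h_i=\rho_i\circ h,\qquad b_i=\pi_i\circ h,\qquad L_i=L_N(H_i,h_i),
$$
so that $h=h_i*b_i$. We require that
\begin{enumerate}
\item[(a)] $H_i$ has dimension $d-i$ and height at most $M_i$;
\item[(b)] $\rho_i$ is a polynomial map with integer coefficients, of degree $O(1)$ and height at most $M_i$, and $\rho_i(a*x)=a*\rho_i(x)$ for $a\in H_i$;
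\item[(c)] $|b_i|\le M_i$ on $[N,2N]$.
\end{enumerate}
By (b), the exponents of $h_i$ and $b_i$ lie in a fixed finite set, and the coefficients of $h_i$ are $O(M_i)$. Also, $\pi_i$ is constant on each coset $H_i*x$.

Start with $\rho_0=\mathrm{id}$ and $M_0=2$. Given stage $i<d$, let $w\in H_i^*$ attain $L_i$, and put $H_{i+1}=H_i\cap w^\perp$. Divide $\langle w,\cdot\rangle$ by a positive integer to obtain a homomorphism $\chi$ with $\chi(\Gamma_{H_i})=\Z$. Choose $\gamma_0\in\Gamma_{H_i}$ with $\chi(\gamma_0)=1$, and extend $\chi$ to an integer linear form on $G$. Both can be taken of size $(M_iL_i)^{O(1)}$. Set
$$
\rho_{i+1}(x)=\rho_i(x)*\bigl(-\chi(\rho_i(x))\gamma_0\bigr).
$$
Then $b_{i+1}=(\chi(h_i)\gamma_0)*b_i$. On $[N,2N]$, the nonconstant terms of $\langle w,h_i\rangle$ are $O(L_i)$, and the constant term is $O(L_iM_i)$. So (a)--(c) hold with
$$
M_{i+1}=\max(M_i,L_i)^{C},
$$
for a suitable constant $C\ge1$. The bound on the constant term is the step that fails in the presence of logarithms.

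Let $\sigma\in(0,1)$ be a small constant, to be chosen below. Call $i$ \emph{active} if $M_i\le L_i^\sigma$. Since $L_0\to\infty$ and $L_d=\infty$, both $0$ and $d$ are active. Moreover, $M_i\ge L_0$ for $i\ge1$.

If $i$ is active, then $M_{i+1}=L_i^C$, and if not, then $M_{i+1}\le M_i^{C/\sigma}$. Put $\eps=\sigma(\sigma/C)^d$. For consecutive active indices $i<i'$ we obtain $M_{i'}^\eps\le L_i^\sigma$. Hence every prime $p>z$ lies in one of the ranges
\begin{equation}\label{eq:ranges}
z<p\le L_0^\sigma,\qquad\qquad M_i^\eps<p\le L_i^\sigma\quad(i\ge1\text{ active}).
\end{equation}

\subsection{Summation over the primes}
We now prove Theorem~\ref{thm:sieve}. We may divide the $F_j$ by the greatest common divisor of their coefficients, and we may assume that $z$ is large and $d\ge1$.

For large $p$, the $F_j$ have $O(p^{d-2})$ common zeros modulo $p$, by Lemma~\ref{lem:fibre}. By Lemma~\ref{lem:cosets}, the first range in~\eqref{eq:ranges} contributes
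$$
\ll\sum_{z<p\le L_0^\sigma}\bigl(p^{-2}+p^{O(1)}L_0^{-\eta}\bigr)\ll1/z+o(1),
$$
if $\sigma$ is small enough.

It remains to show that each active $i\ge1$ contributes $o(1)$. We drop the subscript $i$. Let $r=\dim H$, and let $\iota:\Z^r\to\Gamma_H$ be a linear isomorphism of size $M^{O(1)}$. If $\mu_N(\{\gamma\})>0$, then $\gamma=h(t)*O(1)$ for some $t\in[N,2N]$. Hence
\begin{equation}\label{eq:beta}
\beta=\pi(\gamma)=\pi(b(t)*O(1))\ll M^{O(1)}.
\end{equation}

Let $I\subset\Z[X]$ be the ideal generated by the coefficients of the $F_j(\iota(u)*\pi(X))$, regarded as polynomials in $u$. Since $X=\rho(X)*\pi(X)$, this ideal contains every $F_j$, so it is coprime. Its generators are left $H$-invariant, and they have bounded degree and height $M^{O(1)}$. Thus $I^\gamma=I^\beta$, and by~\eqref{eq:beta} this ideal has generators of height $M^{O(1)}$. Proposition~\ref{prop:large}, applied with a fixed power of $M$, shows that
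$$
\mu_N(\{\gamma:\fg_I(\gamma)>M^\eps\})=o(1).
$$
We discard these $\gamma$. If $i=d$, then $I=(F_1,\ldots,F_k)$ and nothing more is needed.

Let $i<d$. The polynomials $F_j(\iota(u)*X)\in\Z[u,X]$ are coprime over $\Q$, because $(u,X)\mapsto(u,\iota(u)*X)$ is a polynomial automorphism. Lemma~\ref{lem:fibre} gives a polynomial $R(X)$ for them. By Corollary~\ref{cor:hyper}, we may also discard the $\gamma$ with $R(\gamma)=0$.

The remaining points lie in $M^{O(1)}$ distinct cosets $\Gamma_H*\beta$, with $\beta$ as in~\eqref{eq:beta}. For each of these, the polynomials $F_j(\iota(u)*\beta)$ are coprime over $\Q$, and they are not all zero modulo any prime $p>M^\eps$. Hence the proportion of $u\in\F_p^r$ at which they all vanish is $O(1/p)$. By Lemma~\ref{lem:fibre}, it is $O(p^{-2})$ unless $p$ divides a certain nonzero integer of size $M^{O(1)}$. That integer has $O(1/\eps)$ prime factors exceeding $M^\eps$.

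By Lemma~\ref{lem:cosets}, the primes in $(M^\eps,L^\sigma]$ therefore contribute
$$
\ll\sum_\beta\mu_N(\Gamma_H*\beta)\Bigl(\sum_{p>M^\eps}p^{-2}+\eps^{-1}M^{-\eps}\Bigr)+M^{O(1)}\sum_{p\le L^\sigma}p^{O(1)}L^{-\eta}.
$$
The first term is $O_\eps(M^{-\eps})$. In the second, the exponents do not depend on $\sigma$, and $M\le L^\sigma$. So it is $O(L^{-\eta/2})$ for small enough $\sigma$. Both terms tend to zero, and Theorem~\ref{thm:sieve} is proved. \qed

\section{Proof of Theorem~\ref{thm:tower}}

\subsection{Preliminary transformation}
Give the variables $X_j$ positive integer weights such that the weight of $X_j$ exceeds the weighted degree of $\phi_j$. Consider the maps
$$
X\mapsto\bigl(X_j+P_j(X_1,\ldots,X_{j-1})\bigr)_{j=1}^m,
$$
where $P_j$ has weighted degree less than the weight of $X_j$. They form a unipotent algebraic group over $\Q$ that preserves volume. Using the logarithm and rescaling a basis, we identify it with a group in the sense of \S\ref{sec:groups}, in such a way that the action $g\cdot X$ is a polynomial map with integer coefficients.

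Let $h(t)$ be the inverse of the map $X\mapsto(X_j-\phi_j(t,X_1,\ldots,X_{j-1}))_j$. Then $h$ is a curve and
$$
x(t)=h(t)\cdot(-\theta(t)).
$$
This is the only integer point of $h(t)\cdot(-1,0]^m$.

If a curve $g$ in a subgroup $H$ is not free, then $a(t)=\langle w,g(t)\rangle w/|w|^2$ is bounded for some $w\in H^*$, and $g*a^{-1}$ is a curve in $H\cap w^\perp$. Iterating, we obtain
$$
h=h_1*b,
$$
where $h_1$ is free in some subgroup $G$ and $b$ is a bounded curve. Being a bounded curve, $b(t)$ has a limit $b_\infty$. From now on $\Gamma$ denotes the lattice of $G$.

We claim that $G$ acts transitively on $\R^m$, and its complexification on $\C^m$. Suppose that this holds on the first $j-1$ coordinates. The stabilizer of the origin in these coordinates translates the $j$-th coordinate through a rational homomorphism to the additive group. If this homomorphism is nonzero, we get transitivity on $j$ coordinates.

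Otherwise, the $j$-th coordinate of $g\cdot0$ is a regular function on the quotient of $G$ by the stabilizer. That quotient is affine $(j-1)$-space over $\Q$. So the orbit of the origin in the first $j$ coordinates is the graph of some $P\in\Q[X_1,\ldots,X_{j-1}]$. The action on these coordinates commutes with translations of $X_j$, and hence $X_j-P$ is $G$-invariant. Its value at $x(t)$ is then its value at the bounded point $b(t)\cdot(-\theta(t))$. This contradicts the freeness of the tower and proves the claim.

\subsection{Equidistribution}
Fix $a$ and $q$. For a bounded, compactly supported function $\omega$ on $\R^m$, put
$$
f_\omega(g)=\sum_{n\in a+q\Z^m}\omega(g^{-1}\cdot n)\qquad(g\in G).
$$
This is a function on $q\Gamma\backslash G$. The functional $\omega\mapsto\int f_\omega$ is a $G$-invariant Radon measure on $\R^m$, so by transitivity it is a multiple of Lebesgue measure. If $\omega$ is the indicator function of $[0,q)^m$, then $f_\omega=1$ by triangularity. The multiple is therefore $q^{-m}$.

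Let $\omega$ be smooth and supported in $(-1,0)^m$, and put $\omega'(X)=\omega(b_\infty^{-1}\cdot X)$. Then
$$
\mathbf 1_{x(t)\equiv a\bmod q}\;\omega(-\theta(t))=\sum_{n\in a+q\Z^m}\omega(h(t)^{-1}\cdot n)=f_{\omega'}(h_1(t))+o(1).
$$
By Lemma~\ref{lem:equi}, the average of this over $[N,2N]$ tends to $q^{-m}\int\omega$. The limiting measures, summed over $a$, have total mass $1$, so no mass escapes to the boundary of the cube. Semialgebraic sets are Jordan measurable, and (i) follows.

\subsection{The sieve}
Choose a compact set $\Omega$ with $G=\Gamma*\Omega$, and take $\psi\ge1$ on $\Omega^{-1}$. For each $t$, write $h_1(t)\in\gamma*\Omega$ with $\gamma\in\Gamma$. Then $\psi(h_1(t)^{-1}*\gamma)\ge1$. The integer point $n_0=\gamma^{-1}\cdot x(t)$ is bounded, so it belongs to a fixed finite set.

For each $n_0$, the complex orbit map $g\mapsto g\cdot n_0$ is surjective, with all fibres of the same dimension. The common zeros of the polynomials $F_j(g\cdot n_0)$ thus have codimension at least two, and these polynomials are coprime over $\Q$. Apply Theorem~\ref{thm:sieve} to them and the curve $h_1$, and sum over $n_0$. This proves (ii). \qed

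\section{Proofs of Theorems~\ref{thm:structure} and~\ref{thm:main}}

\subsection{Proof of Theorem~\ref{thm:structure}}
Given a free tower, a \emph{series} is a sum
$$
\Phi=\sum_ct^cA_c(\theta),
$$
where the $A_c$ are real polynomials, the exponents form a finite set or decrease to $-\infty$, and $\sum t^c\sup_{[0,1]^m}|A_c|$ converges for large $t$. Series form a ring. It contains every $x_j$, since $x_j=\phi_j-\theta_j$.

A nonzero series with leading term $t^cA(\theta)$ equals $t^c(A(\theta)+o(1))$. By Theorem~\ref{thm:tower}(i), the upper density of $\{t:|A(\theta(t))|\le\lambda\}$ tends to zero with $\lambda$. So a nonzero series has the same sign as $A(\theta(t))$ almost everywhere.

Call a function \emph{tame} if there is a finite partition into cells, on each of which it agrees almost everywhere with a series. Tameness persists when the tower is extended to a larger free tower. Starting from $x_1=\fl t$, we show by induction on formulas that every bracket expression becomes tame after finitely many extensions. Constants, $t$, sums and products present no difficulty.

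\smallskip
\emph{Powers.} Let $f$ be tame and positive, with $f\sim\kappa t^a$. On a cell of positive density, let $t^{a'}A(\theta)$ be the leading term of its series. Along almost all of the cell, $A(\theta(t))=\kappa t^{a-a'}(1+o(1))+o(1)$. By Theorem~\ref{thm:tower}(i), this forces $a'=a$ and $A=\kappa$. The series is thus $\kappa t^a(1+\Psi)$, where $\Psi$ has only negative exponents. The binomial theorem shows that $f^c$ is tame.

\smallskip
\emph{Integer parts.} We treat in turn the finitely many series $\Phi$ that represent a tame function $f$. Let $\phi$ be the sum of the terms of $\Phi$ with nonnegative exponents, so that $\Phi-\phi\to0$. Substituting $\theta_j=\phi_j-x_j$, we may write $\phi$ as a polynomial in $x$ whose coefficients are power sums.

Suppose first that $\phi-P(x)$ is unbounded for every rational polynomial $P$. Adjoining $x_{m+1}=\fl\phi$ then gives a free tower. By Theorem~\ref{thm:tower}(i), $\theta_{m+1}$ is uniformly distributed. Hence $\fl\Phi=x_{m+1}$ almost everywhere.

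Otherwise, the series $\Psi=\Phi-P(x)$ is bounded for large $t$, for some rational $P$. Choose $q$ such that $qP$ has integer coefficients. On each class of $x$ modulo $q$, the fractional part of $P(x)$ is a rational constant $s$, and
$$
\fl\Phi=P(x)-s+\fl{s+\Psi}.
$$
The last term is determined by the signs of finitely many series $s+\Psi-j$ with $j\in\Z$. Each of these is identically zero or has, almost everywhere, the sign of a polynomial in $\theta$. So the last term is almost everywhere constant on each cell of some finite partition.

In both cases, $\fl f$ is almost everywhere a rational polynomial in $x$ on each cell of a finite partition. In particular it is tame, and the induction is complete. Applying this conclusion to $u_j=\fl{u_j}$ and taking a common refinement proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
We may work with a real variable. Consider one cell from Theorem~\ref{thm:structure}, and choose $e\in\N$ such that all $eF_j$ have integer coefficients. Almost everywhere on the cell, the residues of the $u_j$ modulo any $q$ are determined by $x$ modulo $eq$. By Theorem~\ref{thm:tower}(i), $\delta_z$ exists. It is nonincreasing in $z$.

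It remains to consider the points of the cell at which $\gcd(u_1,\ldots,u_k)\ne1$ although no prime $p\le z$ is a common divisor. We must show that their upper density tends to zero as $z\to\infty$. This is trivial if all $F_j$ vanish. If the $F_j$ are coprime over $\Q$, it follows from Theorem~\ref{thm:tower}(ii).

Otherwise, the $eF_j$ have a nonconstant common factor $P\in\Z[X]$. Any prime $p\nmid e$ that divides $P(x)$ divides every $u_j$. Let $\nu(p)$ be the number of zeros of $P$ in $\F_p^m$. By Theorem~\ref{thm:tower}(i), the upper density in question is at most
$$
\prod_{p\le z,\ p\nmid e}\bigl(1-\nu(p)p^{-m}\bigr).
$$
Take a number field over which some absolutely irreducible factor of $P$ is defined. By the Lang--Weil estimate~\cite{LW}, $\nu(p)\gg p^{m-1}$ for all large primes that split completely in this field. The reciprocals of these primes have a divergent sum, so the product tends to zero. \qed

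\begin{remark}
Theorem~\ref{thm:main} extends to densities in $[1,N]^r$, for functions on $\N^r$ built from constants and the powers $n_i^c$ by sums, products and integer parts. For $\omega\in(0,1]^r$, the substitution $n_i=\fl{\omega_it}+1$ gives bracket expressions in $t$. By partial summation, their densities are unchanged by the weight $t^{r-1}$. Now integrate over the rays and use dominated convergence, first as $N\to\infty$ and then as $z\to\infty$. For integer polynomials, this recovers the Ekedahl--Poonen formula for cubes.
\end{remark}

\subsection{The corollary and the examples}
Boshernitzan's theorem~\cite{Bos} states that a Hardy field function $f$ of polynomial growth is uniformly distributed modulo one along $\N$ if and only if $|f(t)-P(t)|/\log t\to\infty$ for all $P\in\Q[t]$. In the setting of Corollary~\ref{cor:main}, it applies to
$$
(l_0t+l_1f_1+\cdots+l_kf_k)/q
$$
for all integers $l_j$ with $(l_1,\ldots,l_k)\ne0$. By Weyl's criterion, $(n,\fl{f_1(n)},\ldots,\fl{f_k(n)})$ is uniformly distributed modulo every $q$. The corollary follows from Theorem~\ref{thm:main}.

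For~\eqref{eq:ex1}, put $x_2=\fl{\sqrt2\,n}$. Since $0<(\sqrt2\,n-x_2)^2<1$, we have
$$
\fl{2\sqrt2\,nx_2}=2n^2+x_2^2-1 .
$$
The greatest common divisor is therefore $\gcd(n,x_2^2-1)$, and $(n,x_2)$ is uniformly distributed modulo every integer.

For~\eqref{eq:ex2}, consider the tower
$$
x_1=n=\fl t,\quad x_2=\fl{\alpha n},\quad x_3=\fl{\beta n},\quad x_4=\fl{\alpha nx_3},\quad x_5=\fl{\beta nx_2}.
$$
We have
$$
(x_1,\,x_2,\,x_3,\,x_4-x_2x_3,\,x_5-x_2x_3)=n(1,\alpha,\beta,\beta\theta_2,\alpha\theta_3)+O(1).
$$
By algebraic independence, no nonzero rational form vanishes identically on the vectors $(1,\alpha,\beta,\beta\theta_2,\alpha\theta_3)$. As $(\theta_2,\theta_3)$ is uniformly distributed, no nonconstant rational polynomial in $x$ is bounded. The tower is thus free, and Theorem~\ref{thm:tower} gives~\eqref{eq:ex2}.

\section{Proof of Theorem~\ref{thm:log}}

We combine Baire's theorem with a Chinese remainder construction, in the spirit of the counterexamples of Erd\H os and Lorentz~\cite{EL}. For $\eps\in(0,1)$, let $\mathcal O_\eps$ be the set of $\alpha>0$ such that, for some $N>1/\eps$, at most $3\eps N$ integers $n\le N$ satisfy $\gcd(n,\fl{\alpha n+\log n})=1$.

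We first show that $\mathcal O_\eps$ contains every positive rational $a/q$. Put $i_0=\lceil q(1+\log(1/\eps))\rceil$. Choose disjoint finite sets $\mathcal P_0,\ldots,\mathcal P_{i_0}$ of primes not dividing $q$ such that
$$
\prod_{p\in\mathcal P_i}(1-1/p)<\frac{\eps}{i_0+1}\qquad(0\le i\le i_0).
$$
Take a large integer $T$ with $qT\equiv i\bmod p$ for all $i$ and all $p\in\mathcal P_i$, and put $N=\exp T$.

For $\eps N<n\le N$, the integer $q\fl{an/q+\log n}-an$ lies in $(q\log n-q,\,q\log n]$. It therefore equals $qT-i$ for some $i$ with $0\le i\le i_0$. If a prime $p\in\mathcal P_i$ divides $n$, then $p$ also divides $\fl{an/q+\log n}$. So every $n\in(\eps N,N]$ with greatest common divisor $1$ has no prime factor in $\mathcal P_i$, for some $i$. There are at most $\eps N+O(1)$ such $n$, where the constant is independent of $T$. Hence $a/q\in\mathcal O_\eps$.

The integer part is locally constant to the right, so $\mathcal O_\eps$ contains an interval $[a/q,a/q+\lambda)$. Its interior is therefore dense in $(0,\infty)$. By Baire's theorem, $\bigcap_{j\ge2}\mathcal O_{1/j}$ contains an irrational number, and this number has the required property. \qed

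\end{document}
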